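\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\mathbf e}
\newcommand{\Dop}{D^{\mathrm{op}}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stochastic duality for the ASEP$(q,j)$\\ with open and periodic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

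\begin{abstract}
The ASEP$(q,j)$ is an asymmetric exclusion process with at most $2j$ particles per site, known to be self-dual when its boundaries are closed. We couple it to two reservoirs and prove that its height function is self-dual for every $j$, with no relation imposed on the four reservoir rates. The duality function is an explicit product of $q$-Krawtchouk and Rogers--Szeg\H{o} polynomials. We also express the $n$-th $q$-exponential moments of the currents through $n$ dual particles, and we prove self-duality on the torus. We then turn to converse statements, for dualities that hold bond by bond. We determine all reservoirs that admit a one-sided self-duality function, and all such functions. We also show that the current cannot be dispensed with: outside an explicit exceptional set of rates, the absorbing duality of the symmetric process has no asymmetric analogue.
\end{abstract}

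\section{Introduction}

\subsection{Motivation}

Duality expresses an expectation in one Markov process as an expectation in another, often much smaller, one. For the Asymmetric Simple Exclusion Process (ASEP), self-duality was discovered by Sch\"utz \cite{S97}. Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS} used the algebra $U_q(\mathfrak{sl}_2)$ to construct a version with up to $2j$ particles per site, the ASEP$(q,j)$. Their main theorem states that it is self-dual on a segment with closed boundaries, and consequently on $\Z$.

On a closed segment the process is reversible. To sustain a current in finite volume one attaches reservoirs or closes the segment into a ring, and both operations break the $U_q(\mathfrak{sl}_2)$ symmetry. For symmetric exclusion, duality survives the addition of arbitrary reservoirs, which become absorbing sites for the dual particles \cite{GKRV}. In the asymmetric case the known results are far more restricted.

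{\em Our goal is to extend the self-duality of the ASEP$(q,j)$ to open and periodic boundaries, and to find the limits of this extension.} The state that we use is the {\em height function}, which records the configuration together with the number of particles that have crossed each bond.

\subsection{Previous dualities}

\begin{itemize}
\item[a)] {\em Closed boundaries.} The theorem of \cite{CGRS} has been extended to several species \cite{K18,FKZ}, to orthogonal duality functions made of $q$-Krawtchouk polynomials \cite{CFG}, and to dynamic rates \cite{GW}. Open boundaries and the ring are listed in \cite{GW} as directions for further work.

\item[b)] {\em One reservoir.} For $j=1/2$, Kuan obtained dualities with one open end \cite{K19,K21,K22}.

\item[c)] {\em Two reservoirs.} For $j=1/2$, the closest result is that of Barraquand and Corwin \cite{BC}. They prove a Feynman--Kac duality for the moments of the current, on the half-line and on a segment, under Liggett's linear relation between the two rates of each reservoir. They observe that their equations do not close without this relation, and they ask about other models with duality, including that of \cite{CGRS}. Sch\"utz's reverse duality \cite{S23} also requires the rates to lie on a special manifold. For general rates, Ohkubo \cite{O} finds a complicated dual at the boundary.

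\item[d)] {\em The torus and spin chains.} For $j=1/2$, Sch\"utz \cite{S15} found dualities for the periodic ASEP conditioned on a low current. Matrix product operators commuting with periodic or open spin-$1/2$ chains were constructed in \cite{LP,KP}. The parameters at which the open spin-$1/2$ chain has a subspace invariant under every local generator are known from the two-boundary Temperley--Lieb algebra \cite{N,dGN}.
\end{itemize}
We know of no duality for the ASEP$(q,j)$ with $j>1/2$ and two reservoirs, and of no Markov self-duality for the ASEP with four free boundary rates.

\subsection{Informal description of the results}

We attach to each end of the ASEP$(q,j)$ a reservoir with two rates. For $j=1/2$ this gives the general open ASEP, and for $q\to1$ it gives the reservoirs of \cite{GKRV}. We prove the following.
\begin{itemize}
\item The height function is self-dual (Theorem \ref{t:self}). This is a duality between two copies of the same Markov process, with no killing and no Feynman--Kac weight.
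\item The duality function of \cite{CGRS}, multiplied by one boundary factor, gives a Feynman--Kac duality with $n$ particles (Theorem \ref{t:finite}). The dual jump rates are explicit and non-negative for all reservoir rates. Liggett's condition is thus not needed, and $j$ is arbitrary.
\item The height function on the torus is self-dual (Theorem \ref{t:torus}).
\end{itemize}
These dualities are {\em local}: they hold for each bond separately, and so remain valid when the bonds are given arbitrary speeds. Within this class we prove two converses. Theorem \ref{t:class} shows that our reservoirs are the only ones with a one-sided self-duality function, and that this function is unique up to superposition of translates. Theorem \ref{t:irr} finds all exponential moments of the current that satisfy a smaller closed system of equations. It also shows that, generically, no smaller local dual exists for functions of the configuration alone.

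The converses say nothing about dualities that rely on cancellations between different bonds, such as the one in \cite{BC}. We do not compute the stationary measure or the long-time fluctuations.

\subsection{From the ASEP to the ASEP$(q,j)$}

The construction has three steps.
\begin{enumerate}
\item[i)] ({\em Bulk weight}): For $j=1/2$, two height functions are given a weight which is a product over the steps of their sum (Sect.\ \ref{s:half-self}). With closed boundaries this weight is not new. It is of the type found in \cite{CFG}, it is built from the $q$-oscillator matrices used in \cite{LP,KP}, and a related construction in terms of a discrepancy path appears in \cite{BD}.
\item[ii)] ({\em Boundary weights}): Each reservoir imposes a three-term recursion on a weight at the end of the path. Its solution is a Rogers--Szeg\H{o} polynomial (Sect.\ \ref{s:half-self}). These polynomials also occur in He's analysis of the half-space ASEP \cite{He}.
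\item[iii)] ({\em Fusion}): A site is split into $2j$ slots kept in equilibrium, and duality functions are averaged over the slots (Sect.\ \ref{s:fusion}). This description of the ASEP$(q,j)$ is due to Kuan \cite{K19}; see also \cite{Bu}. It is here that locality is needed.
\end{enumerate}

\subsection{Organization of the paper}

Section \ref{s:general} contains general facts on local duality. In Section \ref{s:results} we define the process and state the results. The dualities are proved for $j=1/2$ in Section \ref{s:half} and for general $j$ in Section \ref{s:fusion}. The two converses are proved in Sections \ref{s:class} and \ref{s:irr}.

\section{Height functions and local duality}\label{s:general}

\subsection{Local duality}

Fix integers $K,L\ge1$. Let $\Omega=\{0,\dots,K\}^L$ and
\[
\cH=\{h=(h_0,\dots,h_L)\in\Z^{L+1}:\ \eta_i:=h_{i-1}-h_i\in\{0,\dots,K\}\text{ for }1\le i\le L\}.
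\]
We call $i=1,\dots,L$ {\em sites} and $x=0,\dots,L$ {\em bonds}, and we put $|\eta|=\sum_i\eta_i$. Adding the unit vector $\e_x$ to $h$ moves a particle to the right across bond $x$. Thus $h_x(t)-h_x(0)$ is the integrated current through $x$. For $m\in\Z$, $h+m$ denotes the shift of all heights by $m$. A second height function is always called $g$, and its configuration $\xi$.

We consider generators $\cL=\sum_{x=0}^L\cL_x$ with
\begin{equation}\label{gen}
\cL_x\varphi(h)=u_x(h)[\varphi(h+\e_x)-\varphi(h)]+d_x(h)[\varphi(h-\e_x)-\varphi(h)].
\end{equation}
The rates are non-negative, depend only on $\eta$, and vanish on moves that leave $\cH$. We say that $u_x$ is {\em positive} if $u_x(h)>0$ whenever $h+\e_x\in\cH$.

\begin{definition}[Local duality]
Let $\hat\cL_0,\dots,\hat\cL_L$ be operators acting on functions on a set $\cX$. A function $D:\cH\times\cX\to\C$ is a {\em local duality function} if
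\begin{equation}\label{local}
[\cL_xD(\cdot,\xi)](h)=[\hat\cL_xD(h,\cdot)](\xi)\qquad\text{for all }x,h,\xi .
\end{equation}
It is a {\em local self-duality function} if $\cX=\cH$ and $\hat\cL_x=\cL_x$.
\end{definition}

Equivalently, $\sum_x\omega_x\cL_x$ and $\sum_x\omega_x\hat\cL_x$ are dual for all speeds $\omega_x\ge0$. If a local self-duality function satisfies $|D(h,g)|\le Ce^{C(|h_0|+|g_0|)}$, then
\begin{equation}\label{semigroup}
\E_hD(h(t),g)=\E_gD(h,g(t))\qquad\text{for all }t\ge0 .
\end{equation}
Indeed, the actions of $\cL$ on the two variables commute and are bounded in the corresponding weighted supremum norm. So their powers agree on $D$, and so do their exponentials. The same argument applies when $\cX$ is finite.

\subsection{Propagation from an extreme height function}

Let $B$ be a proper subset of the bonds, and let $\cH'\subset\cH$ be a non-empty set obtained by fixing the heights at the bonds outside $B$. This set is finite and closed under pointwise minimum and maximum. It therefore has a lowest element $h^{\min}$ and a highest element $h^{\max}$.

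\begin{lemma}\label{l:prop}
Assume that $u_x$ is positive for $x\in B$. Let $W$ be a linear space of functions on $\cH'$ invariant under $\cL_x$, $x\in B$.
\begin{itemize}
\item[a)] If every function in $W$ vanishes at $h^{\min}$, then $W=\{0\}$.
\item[b)] If $W$ contains the indicator of $h^{\max}$, then $W$ contains all functions on $\cH'$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that if $h'\le h$ are distinct elements of $\cH$, then $h-\e_x\in\cH$ for some $x$ with $h_x>h'_x$. Take a maximal interval $[x_1,x_2]$ of bonds on which $h-h'$ attains its maximum. Then $x_1=0$ or $\eta_{x_1}<K$, and $x_2=L$ or $\eta_{x_2+1}>0$. The first $x\in[x_1,x_2]$ with $x=L$ or $\eta_{x+1}>0$ has the required property. The claim also shows that $\cH$ is connected by the moves $\pm\e_x$. The analogous claim for raising follows from the order-reversing involution of $\cH$
\begin{equation}\label{star}
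h\mapsto h^*,\qquad h^*_x=-h_x-Kx .
\end{equation}

For item a), let $h\ne h^{\min}$ and choose $x\in B$ with $h-\e_x\in\cH'$. The value $\cL_x\varphi(h-\e_x)$ equals $u_x(h-\e_x)\varphi(h)$ plus a combination of values of $\varphi$ at lower height functions. Induction on $\sum_xh_x$ gives the result.

For item b), let $h\neq h^{\max}$ and choose $x\in B$ with $h+\e_x\in\cH'$. Then $\cL_x\mathbf 1_{h+\e_x}$ equals $u_x(h)\mathbf 1_h$ plus a combination of indicators of higher height functions, and we use descending induction.
\end{proof}

If $D$ is a local self-duality function and $\cH''$ is a second set of the same kind as $\cH'$, the lemma applies to the span of the functions $D(\cdot,g)$, $g\in\cH''$.

\section{The ASEP$(q,j)$ with open and periodic boundaries}\label{s:results}

{\bf Notation.} We fix $q\in(0,1)$ and $j\in\mathbb N/2$, and put
\[
\tau=q^2,\qquad K=2j,\qquad M=KL .
\]
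We write $(y;\tau)_m=\prod_{l=0}^{m-1}(1-y\tau^l)$ and $\qb{n}{m}=(\tau^n;\tau^{-1})_m/(\tau;\tau)_m$. For $0\le a\le K$ let
\[
p(a)=\frac{1-\tau^a}{1-\tau^K},\qquad s(a)=p(K-a).
\]

\subsection{Process definition}

\begin{definition}[Open and periodic ASEP$(q,j)$]\label{d:proc}
\leavevmode
\begin{itemize}
\item[a)] The open ASEP$(q,j)$ with reservoir rates $\alpha,\beta,\gamma,\delta\ge0$ is the process \eqref{gen} with
\begin{align}
u_0&=\alpha\,s(\eta_1), & d_0&=\gamma\,(1-s(\eta_1)),\label{left}\\
u_x&=p(\eta_x)\,s(\eta_{x+1}), & d_x&=\tau\,(1-p(\eta_x))(1-s(\eta_{x+1})),\qquad 0<x<L,\label{bulk}\\
u_L&=\beta\,p(\eta_L), & d_L&=\delta\,(1-p(\eta_L)).\label{right}
\end{align}
\item[b)] The ASEP$(q,j)$ with $N$ particles on the torus of size $L\ge2$ lives on the sequences $h\in\Z^{\Z}$ with $h_{x+L}=h_x-N$ and $\eta_i\in\{0,\dots,K\}$. For $x\in\Z/L\Z$, the generator $\cL_x$ changes the heights at all bonds congruent to $x$, with the rates \eqref{bulk}.
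\end{itemize}
\end{definition}

The rates of \cite{CGRS} are those in \eqref{bulk} multiplied by the constant $q^{-1}\bigl(\frac{q^K-q^{-K}}{q-q^{-1}}\bigr)^2$. For $j=1/2$, particles enter and leave at rates $\alpha,\gamma$ on the left and $\delta,\beta$ on the right. Closed boundaries correspond to $\alpha=\beta=\gamma=\delta=0$.

\subsection{Self-duality of the open ASEP$(q,j)$}

For a pair $(h,g)$ we define the {\em gaps} $k_x$ and their minimum $\kappa$ by
\[
k_x=h_x+g_x+Kx,\qquad \kappa=\min_xk_x .
\]
Note that $k_{i-1}-k_i=\eta_i+\xi_i-K$, and that all gaps vanish exactly when $g=h^*$. We need the quantum $q$-Krawtchouk polynomials and the Rogers--Szeg\H{o} polynomials,
\begin{equation}\label{w}
w(a,b;y)=\sum_{m=0}^{\min(a,b)}\frac{(\tau^{-a};\tau)_m(\tau^{-b};\tau)_m}{(\tau^{-K};\tau)_m(\tau;\tau)_m}\,(\tau y)^m,
\qquad H_k(y)=\sum_{m=0}^k\qb km y^m .
\end{equation}

\begin{theorem}[Self-duality with two reservoirs]\label{t:self}
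\leavevmode
\begin{itemize}
\item[a)] Let $\alpha,\beta,\gamma,\delta\ge0$ and $c\in\C$. Let $f,\tilde f:\Z\to\C$ satisfy, for all $k\in\Z$,
\begin{align}
\alpha(1-c\tau^{k+1})f(k+1)&=(\alpha-\gamma)f(k)+\gamma f(k-1),\label{recL}\\
\beta\tilde f(k+1)&=(\beta-\delta)\tilde f(k)+\delta(1-c\tau^k)\tilde f(k-1).\label{recR}
\end{align}
Then the following is a local self-duality function of the open ASEP$(q,j)$:
\begin{equation}\label{Dgen}
D(h,g)=f(k_0)\,\prod_{i=1}^Lw(\eta_i,\xi_i;c\tau^{k_{i-1}})\;\tilde f(k_L).
\end{equation}
\item[b)] If $\alpha,\beta>0$ and $\gamma,\delta\ge0$, then
\begin{equation}\label{Dop}
\Dop(h,g)=\mathbf 1_{\kappa\ge0}\;\frac{H_{k_0}(-\gamma/\alpha)}{(\tau;\tau)_{k_0}}\,\prod_{i=1}^Lw(\eta_i,\xi_i;\tau^{k_{i-1}})\;H_{k_L}(-\delta/\beta)
\end{equation}
is a local self-duality function and satisfies \eqref{semigroup}. If $\gamma\le\alpha$ and $\delta\le\beta$, then $0\le\Dop\le1/(\tau;\tau)_\infty$.
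\end{itemize}
\end{theorem}

\begin{remark}
For $c<0$ the recursions have non-zero solutions whatever the rates are. For closed boundaries they are void. For $\gamma=\delta=0$ and $q\to0$, $\Dop$ tends to $\mathbf 1_{\kappa\ge0}$; when $j=1/2$ this is the familiar time reversal of last passage percolation.
\end{remark}

\subsection{Duality with finitely many particles}

For $\xi\in\Omega$ let
\begin{equation}\label{F0}
F^\circ(h,\xi)=\prod_{i=1}^L\tau^{\xi_i(h_i+Ki)}\,\frac{(\tau^{\eta_i};\tau^{-1})_{\xi_i}}{(\tau^K;\tau^{-1})_{\xi_i}} .
\end{equation}
This vanishes unless $\xi\le\eta$. When $h_L=0$ it equals $q^{|\xi|(|\xi|-K)}D_{(L)}(\eta,\xi)$, where $D_{(L)}$ is the first duality function in the main theorem of \cite{CGRS}.

\begin{definition}[Dual process]\label{d:dual}
Let $n\ge0$ and $\cX_n=\{\xi\in\Omega:|\xi|\le n\}$. We think of $\xi_0:=n-|\xi|$ further particles as sitting at an extra site $0$. Put $R_i=\sum_{l\ge i}(K-\xi_l)$. The dual particles cross the bonds $1,\dots,L-1$ with the rates \eqref{bulk}. In addition, a particle jumps
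\[
\begin{array}{lll}
\text{from $0$ to $1$}&\text{at rate}&(1-\tau^{\xi_0})(\alpha+\gamma\tau^{-\xi_0})\,s(\xi_1),\\[2pt]
\text{from $1$ to $0$}&\text{at rate}&\alpha\,\tau^{\xi_0+1}\,(1-s(\xi_1)),\\[2pt]
\text{from $L$ to $i$, $1\le i<L$,}&\text{at rate}&\delta\,p(\xi_L)\,(\tau^{R_{i+1}}-\tau^{R_i}),\\[2pt]
\text{from $L$ to $0$}&\text{at rate}&\delta\,p(\xi_L)\,\tau^{R_1}.
\end{array}
\]
We also define the potential $V(\xi)=\gamma\,(\tau^{-\xi_0}s(\xi_1)-1)-\beta\,p(\xi_L)$.
\end{definition}

\begin{theorem}[Duality with $n$ particles]\label{t:finite}
For all $\alpha,\beta,\gamma,\delta\ge0$ and $n\ge0$, the function $F(h,\xi)=\tau^{\xi_0h_0}F^\circ(h,\xi)$ is a local duality function between $\cL$ and the generator of the dual process plus $V$. In particular,
\begin{equation}\label{FK}
\E_h\,F(h(t),\xi)=\mathbf E_\xi\Bigl[e^{\int_0^tV(\xi(r))\,dr}\,F(h,\xi(t))\Bigr],
\end{equation}
where $\mathbf E_\xi$ refers to the dual process. The span $\cV_n$ of the functions $F(\cdot,\xi)$, $\xi\in\cX_n$, contains $\tau^{h_{x_1}+\dots+h_{x_n}}$ for all bonds $x_1,\dots,x_n$.
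\end{theorem}

With closed boundaries and $\xi_0=0$ this is the self-duality of \cite{CGRS}. If $\gamma=0$ then $V\le0$, and \eqref{FK} is a Markov duality with killing. In general, all joint $q$-exponential moments of order $n$ of the currents are given by a linear system of size at most $\binom{L+n}{n}$. For example, if the system starts from $h=0$,
\[
\E\bigl[q^{2nh_0(t)}\bigr]=\mathbf E_{\emptyset}\Bigl[e^{\int_0^tV(\xi(r))\,dr}\,\mathbf 1_{\xi(t)=\emptyset}\Bigr],
\]
where $\emptyset$ is the state with all $n$ particles at site $0$.

\begin{corollary}[The half-line]
Formula \eqref{FK}, with $\beta=\delta=0$, holds for the ASEP$(q,j)$ on $\{1,2,\dots\}$ with the reservoir \eqref{left}, for all $\alpha,\gamma\ge0$ and every initial configuration.
\end{corollary}

\begin{proof}
Apply \eqref{FK} on $\{1,\dots,L\}$ with a closed right end, and couple the systems for different $L$ by the graphical construction. The rates are bounded. So, almost surely, any fixed finite set of heights and the dual trajectory do not depend on $L$ up to time $t$ once $L$ is large. We have $0\le F\le\tau^{nh_0}$ because $h_i+Ki\ge h_0$. Moreover $V$ is bounded, and $|h_0(t)-h_0(0)|$ is dominated by a Poisson variable independent of $L$. Dominated convergence concludes the proof.
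\end{proof}

\subsection{Self-duality on the torus}

\begin{theorem}[Periodic boundaries]\label{t:torus}
Let $h$ and $g$ be the height functions of the ASEP$(q,j)$ on the torus, with $N$ and $N'$ particles respectively. The following are local duality functions and satisfy \eqref{semigroup}:
\begin{itemize}
\item[a)] $\tau^{(M-N)g_0}F^\circ(h,\xi)$, for all $N$ and $N'$;
\item[b)] $\prod_{i=1}^Lw(\eta_i,\xi_i;c\tau^{k_{i-1}})$, for all $c\in\C$, when $N+N'=M$.
\end{itemize}
\end{theorem}

\subsection{Optimality of the results}

We call a function on $\cH\times\cH$ {\em one-sided} if $\kappa$ is bounded below on its support. This plays the role of the triangularity $\xi\le\eta$ in \eqref{F0}. It excludes the trivial duality functions, namely the non-zero constants and the diagonal functions coming from a reversible measure.

\begin{theorem}[Classification]\label{t:class}
Let $L\ge2$ and keep the bulk rates \eqref{bulk}. Let $u_0,d_0$ be arbitrary rates depending on $\eta_1$, and $u_L,d_L$ arbitrary rates depending on $\eta_L$, with $u_0$ and $u_L$ positive.
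\begin{itemize}
\item[a)] A non-zero one-sided local self-duality function exists if and only if the boundary rates have the form \eqref{left}, \eqref{right} with $\alpha,\beta>0$ and $\gamma,\delta\ge0$.
\item[b)] In that case the one-sided local self-duality functions are exactly the locally finite sums
\[
\sum_{m\ge m_0}c_m\,\Dop(h-m,g),\qquad m_0\in\Z,\quad c_m\in\C .
\]
\end{itemize}
\end{theorem}

For $z\ne0$ let $\cF_z$ be the space of functions on $\cH$ with $\varphi(h+1)=z\varphi(h)$. It has dimension $(K+1)^L$ and describes the moment $z^{h_L}$ of the current jointly with the configuration. The space $\cF_1$ consists of the functions of $\eta$ alone. A subspace of $\cF_z$ is {\em invariant} if every $\cL_x$ preserves it. For example, $\cV_n\subset\cF_{\tau^n}$ is invariant. Put
\[
\theta=\frac{\gamma\delta}{\alpha\beta}\,\tau^{M-1},\qquad\Lambda=\{1,\tau,\dots,\tau^{M-1}\}.
\]

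\begin{theorem}[Invariant subspaces]\label{t:irr}
Let $\alpha,\beta>0$, $\gamma,\delta\ge0$ and $z>0$.
\begin{itemize}
\item[a)] The space $\cF_z$ has an invariant subspace other than $\{0\}$ and $\cF_z$ if and only if $z\in\Lambda$ or $\theta/z\in\Lambda$.
\item[b)] If $\theta\notin\Lambda$, the only such subspace of $\cF_1$ is that of the constants.
\item[c)] Let $z\notin\Lambda$, $\theta/z\notin\Lambda$ and $z'\neq0$. The local self-duality functions in $\cF_z\otimes\cF_{z'}$ form a space of dimension one if $z'=z$ or $zz'=\theta$, and of dimension zero otherwise.
\end{itemize}
\end{theorem}

Item a) says that, for $z>0$, the moments in Theorem \ref{t:finite} and their images under the Gallavotti--Cohen symmetry $z\mapsto\theta/z$ are the only ones for which the equations reduce. For $j=1/2$ it corresponds to the critical points in \cite{N,dGN}. Item c) is a uniqueness statement that needs no assumption on the support. Item b) has the following consequence.

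\begin{corollary}[No absorbing dual without the current]
Let $\alpha,\beta>0$ and $\theta\notin\Lambda$; the latter holds whenever $\gamma\delta<\alpha\beta$. Let $D$ be a local duality function with a finite dual state space $\cX$. Suppose that $D$ depends on $h$ only through $\eta$, and is not constant in $\eta$. Then $|\cX|\ge(2j+1)^L$.
\end{corollary}

\begin{proof}
By \eqref{local}, the functions $D(\cdot,\xi)$ span an invariant subspace of $\cF_1$. It contains a non-constant function, so it equals $\cF_1$.
\end{proof}

For $q=1$, in contrast, the functions $1,\eta_1,\dots,\eta_L$ span an invariant subspace. This is the one-particle absorbing duality of \cite{GKRV}.

\section{The dualities for $j=1/2$}\label{s:half}

In this section $K=1$, so that $p(a)=a$, $s(a)=1-a$ and $w(a,b;y)=1-aby$.

\subsection{Self-duality}\label{s:half-self}

We prove Theorem \ref{t:self} a) for $K=1$. Fix a bond $x$ and the values of $h$ and $g$ at all other bonds. Each of $h_x,g_x$ can then take one or two values.

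Suppose that both take two values, which we label $0$ (lower) and $1$ (upper). Let $u,d$ be the rates of the moves $0\to1$ and $1\to0$. Then \eqref{local} follows from
\begin{equation}\label{2x2}
D_{01}=D_{10},\qquad u\,(D_{11}-D_{01})=d\,(D_{00}-D_{01}).
\end{equation}
After removing the factors of \eqref{Dgen} that depend on neither $h_x$ nor $g_x$, we have the following values.
\[
\begin{array}{c|c|c|c|c|c}
\text{bond}&(u,d)&k&D_{00}&D_{01}=D_{10}&D_{11}\\\hline
0<x<L&(1,\tau)&k_{x-1}&1-c\tau^k&1&1-c\tau^{k+1}\\
x=0&(\alpha,\gamma)&k_1&f(k-1)&f(k)&(1-c\tau^{k+1})f(k+1)\\
x=L&(\beta,\delta)&k_{L-1}&(1-c\tau^k)\tilde f(k-1)&\tilde f(k)&\tilde f(k+1)
\end{array}
\]
In the first row \eqref{2x2} is an identity. In the other two rows it is \eqref{recL} and \eqref{recR}.

Suppose next that $g_x$ is frozen and $h_x$ is not. Then $0<x<L$ and $\xi_x=\xi_{x+1}$. For both values of $h_x$, the sites $x,x+1$ contribute the factor $1-\xi_xc\tau^{k_{x-1}}$. Hence both sides of \eqref{local} vanish. The case of frozen $h_x$ is symmetric, and the case where both are frozen is trivial. \qed

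\subsection{The dual particles}\label{s:half-finite}

We prove Theorem \ref{t:finite} for $K=1$, identifying $\xi$ with a set of sites. Put $Z_x=\tau^{h_x}$ and $Y_i=\tau^i\eta_iZ_i$. Then $F(h,\xi)=Z_0^{\xi_0}\prod_{i\in\xi}Y_i$, and $Y_i$ depends only on $h_{i-1}$ and $h_i$.

{\em Bulk bonds.} For $0<x<L$, the pair $(Y_x,Y_{x+1})$ equals $\tau^xZ_{x+1}$ times $(0,0)$, $(1,0)$, $(0,\tau)$, $(\tau,\tau)$ when $(\eta_x,\eta_{x+1})$ equals $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ respectively. Therefore
\begin{equation}\label{Ybulk}
\cL_xY_x=Y_{x+1}-Y_x,\qquad\cL_xY_{x+1}=\tau(Y_x-Y_{x+1}),\qquad\cL_x(Y_xY_{x+1})=0 .
\end{equation}
This is the action of $\cL_x$ on $\xi$, as in \cite{S97}.

{\em Left reservoir.} Since $Y_1=\eta_1Z_0$, we have for $a\ge0$
\begin{align*}
\cL_0Z_0^a&=\bigl[\alpha(1-\eta_1)(\tau^a-1)+\gamma\eta_1(\tau^{-a}-1)\bigr]Z_0^a\\
&=(1-\tau^a)(\alpha+\gamma\tau^{-a})\,(Z_0^{a-1}Y_1-Z_0^a)+\gamma(\tau^{-a}-1)Z_0^a,\\[2pt]
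\cL_0(Z_0^aY_1)&=\alpha\tau^{a+1}(Z_0^{a+1}-Z_0^aY_1)-\gamma Z_0^aY_1 .
\end{align*}
With $a=\xi_0$, these are the jumps between the sites $0$ and $1$, together with the first term of $V$.

{\em Right reservoir.} Put $T_x=\tau^xZ_x$. Then $T_i=\tau T_{i-1}+(1-\tau)Y_i$, and $T_i=T_{i-1}$ when $\eta_i=1$. Let $G=\prod_{i\in\xi'}Y_i$ for a set $\xi'$, and let $i_1>\dots>i_R$ be the sites of $[1,x]$ outside $\xi'$. Using the second relation at the sites of $\xi'$ and the first at the others, we get
\begin{equation}\label{insert}
T_x\,G=\sum_{l=1}^R(1-\tau)\tau^{l-1}\,Y_{i_l}G+\tau^RZ_0\,G .
\end{equation}
The coefficients are non-negative and sum to one.

The only factor of $F$ that depends on $h_L$ is $Y_L=\eta_LT_{L-1}$, and
\[
\cL_LY_L=-\beta Y_L+\delta\,(T_{L-1}-Y_L).
\]
Apply \eqref{insert} with $x=L-1$ and $\xi'=\xi\setminus\{L\}$. A dual particle at $L$ contributes $-\beta$ to the potential and jumps at rate $\delta$. It lands on the $l$-th empty site from the right with probability $(1-\tau)\tau^{l-1}$, and on site $0$ with the remaining probability. This agrees with Definition \ref{d:dual} and proves the local duality. Formula \eqref{FK} follows from the Feynman--Kac formula.

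Finally, \eqref{insert} gives $Z_x\cV_n\subset\cV_{n+1}$ for every $x$. The last assertion of the theorem follows by induction on $n$. \qed

\subsection{The torus}

We prove Theorem \ref{t:torus} for $K=1$, so that $M=L$. In item a) we have $Y_{i+L}=\tau^{L-N}Y_i$ and $g_{y+1}=g_y-\xi_{y+1}$. Hence
\[
\tau^{(L-N)g_y}\prod_{i=y+1}^{y+L}Y_i^{\xi_i}
\]
does not depend on $y$. In item b) the gaps are periodic, so the product may again be taken over any $L$ consecutive sites. In both cases a given bond can be placed in the interior of the interval. The bulk computations above then give \eqref{local}. \qed

\section{Fusion and the dualities for general $j$}\label{s:fusion}

\subsection{Averaging over slots}

We split each site into $K$ {\em slots} and consider the $j=1/2$ process on the resulting $M$ slots, with the same $\tau,\alpha,\beta,\gamma,\delta$. Let $\bar h_0,\dots,\bar h_M$ be its heights and $\cS_0,\dots,\cS_M$ its bond generators. The site heights are $h_x=\bar h_{Kx}$. A slot bond $l$ is {\em internal} if $K$ does not divide $l$.

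For $\sigma\in\{0,1\}^K$ let $\mathrm{inv}(\sigma)$ be the number of pairs consisting of a particle and a hole to its right. On the fillings with $a$ particles define the probability measure
\[
\nu_{K,a}(\sigma)=\tau^{\mathrm{inv}(\sigma)}\Big/\qb Ka .
\]
It is reversible for each internal bond. The last $b$ slots are all occupied with probability
\begin{equation}\label{lastb}
\qb{K-b}{a-b}\Big/\qb Ka=\frac{(\tau^a;\tau^{-1})_b}{(\tau^K;\tau^{-1})_b}.
\end{equation}
In particular the last slot is occupied with probability $p(a)$. Similarly, the first slot is empty with probability $\qb{K-1}{a}/\qb Ka=s(a)$.

Let $\Phi$ be the operator that averages a function over the fillings, with the site heights fixed, under $\bigotimes_i\nu_{K,\eta_i}$. We regard functions of the site heights as functions of the slot heights. By the above,
\begin{equation}\label{fuse}
\Phi\,\cS_l=0\ \text{ for internal }l,\qquad\Phi\,\cS_{Kx}\varphi=\cL_x\varphi\ \text{ for functions $\varphi$ of the site heights.}
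\end{equation}
Let $\hat\Phi$ be the same average in the dual variable.

\begin{lemma}[Fusion of local dualities]\label{l:fusion}
Let $\bar D$ be a local duality function between $(\cS_l)$ and $(\hat\cS_l)$. Suppose that for internal $l$ the operator $\hat\cS_l$ is the ASEP bond generator acting on the dual slots. Then $D=\Phi\bar D$ does not depend on the dual filling. It is a local duality function between $\cL_x$ and the restriction of $\hat\Phi\hat\cS_{Kx}$ to functions of the site variables.
\end{lemma}

\begin{proof}
For internal $l$ we have $\hat\cS_l\Phi\bar D=\Phi\cS_l\bar D=0$. Internal moves connect all fillings, so $\Phi\bar D$ does not depend on the dual filling. In the same way $\hat\Phi\bar D$ does not depend on the first filling. Thus $D=\Phi\bar D=\hat\Phi\bar D$. Operators acting on different variables commute, so \eqref{fuse} gives
\[
\cL_xD=\Phi\,\cS_{Kx}\hat\Phi\bar D=\Phi\hat\Phi\,\hat\cS_{Kx}\bar D=\hat\Phi\,\hat\cS_{Kx}D .\qedhere
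\]
\end{proof}

The lemma and its proof apply equally on the torus. It remains to compute the averages, and we are free to choose the dual filling.

\subsection{The fused weight}

\begin{lemma}\label{l:w}
Let $P(r)=\tau^{r(K-a-b+r)}\qb br\qb{K-b}{a-r}\big/\qb Ka$ be the $\nu_{K,a}$-probability that the first $b$ slots contain $r$ particles. Then
\begin{equation}\label{wpos}
w(a,b;y)=\sum_{r=\max(0,a+b-K)}^{\min(a,b)}P(r)\,(y;\tau^{-1})_r .
\end{equation}
Consequently, for integers $k\ge0$ we have $w(a,b;\tau^k)\in[0,1]$, and $w(a,b;\tau^k)>0$ if and only if $k\ge a+b-K$.
\end{lemma}

\begin{proof}
The $q$-binomial theorem gives
\[
(y;\tau^{-1})_r=\sum_m\qb rm\tau^{-m(r-m)-m(m-1)/2}(-y)^m .
\]
Use $\qb br\qb rm=\qb bm\qb{b-m}{r-m}$ and the identity $\sum_rP(r)=1$ with $(K,a,b)$ replaced by $(K-m,a-m,b-m)$. This yields
\[
\sum_rP(r)\qb rm\tau^{-m(r-m)}=\tau^{m(K-a-b+m)}\qb am\qb bm\Big/\qb Km .
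\]
The coefficient of $(-y)^m$ on the right of \eqref{wpos} is therefore $\tau^{m(K-a-b)+m(m+1)/2}\qb am\qb bm/\qb Km$. This agrees with \eqref{w}, because $(\tau^{-a};\tau)_m=(-1)^m\tau^{-am+m(m-1)/2}(\tau;\tau)_m\qb am$.

For the last assertion, note that $(\tau^k;\tau^{-1})_r$ lies in $(0,1]$ for $r\le k$ and vanishes for $r>k$.
\end{proof}

\subsection{Proofs of the duality theorems}

\begin{proof}[Proof of Theorem \ref{t:self}]
a) Apply Lemma \ref{l:fusion} to the function of Section \ref{s:half-self}. The gap at the slot bond $Kx$ is $k_x$. Put the $\xi_i$ dual particles of site $i$ in its first $\xi_i$ slots. If these slots contain $r$ particles of the first process, the gap decreases $r$ times starting from $k_{i-1}$, and the site contributes $(c\tau^{k_{i-1}};\tau^{-1})_r$. By Lemma \ref{l:w} the average is $w(\eta_i,\xi_i;c\tau^{k_{i-1}})$. By \eqref{fuse} the fused dual generators are the $\cL_x$.

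b) We use $H_0=1$ and the classical recursion
\begin{equation}\label{RS}
H_{k+1}(y)=(1+y)H_k(y)-y(1-\tau^k)H_{k-1}(y),\qquad k\ge0 .
\end{equation}
Take $c=1$. Put $f(k)=H_k(-\gamma/\alpha)/(\tau;\tau)_k$ for $k\ge0$ and $f(k)=0$ for $k<0$. Then \eqref{recL} holds for all $k$; at $k=-1$ this is because $1-\tau^0=0$.

Put $\tilde f(k)=H_k(-\delta/\beta)$ for $k\ge0$. Then \eqref{recR} holds for $k\ge0$, whatever $\tilde f(-1)$ is. We extend $\tilde f$ to a solution on $\Z$, by solving downwards if $\delta>0$ and by $\tilde f\equiv1$ if $\delta=0$.

The function \eqref{Dgen} vanishes when $\kappa<0$. Indeed, either $k_0<0$, or $k_{i-1}\ge0>k_i$ for some $i$ and Lemma \ref{l:w} applies. So it equals $\Dop$. By \eqref{RS}, $H_k(y)$ grows at most exponentially in $k$, which gives \eqref{semigroup}. Also by \eqref{RS}, $H_k(y)\in[0,1]$ for $-1\le y\le0$, which gives the bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
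Apply Lemma \ref{l:fusion} to the function of Section \ref{s:half-finite}. This time put the $\xi_i$ dual particles of site $i$ in its last $\xi_i$ slots. The product of the corresponding $Y$'s vanishes unless all these slots are occupied in the first process, and in that case each $Y$ equals $\tau^{h_i+Ki}$. By \eqref{lastb} the average is the $i$-th factor of \eqref{F0}.

We now average the dual rates and the potential. The first dual slot is empty with probability $s(\xi_1)$, and the last one is occupied with probability $p(\xi_L)$. The $l$-th empty slot from the right belongs to site $i$ exactly when $R_{i+1}<l\le R_i$. Summing $(1-\tau)\tau^{l-1}$ over these $l$ gives $\tau^{R_{i+1}}-\tau^{R_i}$, and a jump that stays inside site $L$ has no effect. We obtain Definition \ref{d:dual}.

Finally, $\tau^{h_{x_1}+\dots+h_{x_n}}$ is a linear combination of the slot duality functions, by Section \ref{s:half-finite}, and it is fixed by $\Phi$. So it belongs to $\cV_n$.
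\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torus}]
Apply Lemma \ref{l:fusion} on the torus. The two averages have just been computed, and both functions grow at most exponentially in $h_0$ and $g_0$.
\end{proof}

\section{Classification of the one-sided self-dualities}\label{s:class}

In this section the rates are as in Theorem \ref{t:class}. In particular all the $u_x$ are positive.

\subsection{Uniqueness}

\begin{lemma}\label{l:par}
Let $D$ be a local self-duality function that vanishes when $\kappa<0$.
\begin{itemize}
\item[a)] If $D(h,h^*)=0$ for one $h\in\cH$, then $D(h,h^*)=0$ for all $h\in\cH$.
\item[b)] In that case $D$ also vanishes when $\kappa=0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $h,h+\e_x\in\cH$. The pair $(h,h^*-\e_x)$ has $k_x=-1$, so \eqref{local} at this pair reduces to
\[
u_x(h)\,D(h+\e_x,(h+\e_x)^*)=u_x(h^*-\e_x)\,D(h,h^*).
\]
Both rates are positive, and $\cH$ is connected.

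b) Fix a bond $x$ and values of $h_x,g_x$ with $k_x=0$. Let $B$ consist of all the other bonds. The lowest height function $h^{\min}$ with the given value at $x$ is empty to the left of $x$ and full to the right. For this $h$, and any $g$ with the given value at $x$,
\[
k_0=-\sum_{i\le x}(K-\xi_i),\qquad k_L=-\sum_{i>x}\xi_i .
\]
So either $\kappa<0$ or $g=(h^{\min})^*$. In both cases $D(h^{\min},g)=0$. Lemma \ref{l:prop} a) shows that $D$ vanishes on all pairs with the given values at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class} b)]
The function $\Dop(h-m,g)$ is a local self-duality function supported on $\kappa\ge m$. So the sums in the statement are locally finite, and they are one-sided local self-duality functions.

Conversely, let $D$ be a local self-duality function supported on $\kappa\ge m_0$. By Lemma \ref{l:w}, $\Dop(h,h^*)>0$. Hence we can choose $c_{m_0}$ so that $D-c_{m_0}\Dop(\cdot-m_0,\cdot)$ vanishes at one pair $(h+m_0,h^*)$. By Lemma \ref{l:par}, applied after a shift, this difference is supported on $\kappa\ge m_0+1$. We now iterate.
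\end{proof}

\subsection{The admissible reservoirs}

\begin{proof}[Proof of Theorem \ref{t:class} a)]
Sufficiency is Theorem \ref{t:self} b). For necessity, let $D$ be a non-zero one-sided local self-duality function. Shift it so that the minimum of $\kappa$ on its support is $0$. By Lemma \ref{l:par}, $D(h,h^*)\neq0$ for all $h$.

Write $u(a),d(a)$ for the left boundary rates when $\eta_1=a$. Freeze the heights at the bonds $x\ge2$ at the values of some pair $(h,h^*)$. The remaining variables are $(\eta_1,\xi_1,\eta_2,\xi_2)=(a,b,e,e')$, and
\[
k_2=0,\qquad k_1=e+e'-K,\qquad k_0=k_1+a+b-K .
\]

{\em Step 1: the form of $D$.} We claim that there are functions $c_0,c_1$ such that
\begin{equation}\label{form}
D=c_k(a+e)\;w(a,b;\tau^k)\,w(e,e';\tau^{k_1})\qquad\text{when }k_0=k\in\{0,1\}.
\end{equation}
Fix $k$ and $a+e$, so that only $h_1$ and $g_1$ vary. Both $D$ and the product of the two $w$'s satisfy \eqref{local} at bond $1$, and both vanish for $k_1<0$. The product is non-zero when $h_1$ and $g_1$ are maximal, since then $k_1\ge0$.

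It is therefore enough to show that the functions with these two properties form a space of dimension at most one. We have $(a+e)+(b+e')\le2K+1$, so by symmetry we may assume $a+e\le K$. The lowest $h_1$ then has $e=0$, and there $k_1\ge0$ forces $e'=K$. By Lemma \ref{l:prop} a) with $B=\{1\}$, such a function is determined by at most one value. This proves \eqref{form}. Note that $c_0$ never vanishes.

We shall compare $D$ with a reference solution. It is the function \eqref{Dgen} with $L=2$, $\alpha=c=1$, $\beta=\gamma=\delta=0$, $f(k)=\mathbf 1_{k\ge0}/(\tau;\tau)_k$ and $\tilde f=1$. It corresponds to
\[
u=s,\qquad d=0,\qquad c_0\equiv1,\qquad c_1\equiv1/(1-\tau).
\]

{\em Step 2: the rate $u$.} Write \eqref{local} at bond $0$ for a pair with $k_0=-1$ and $k_1=l\in\{0,1\}$. Thus $a+b=K-1-l$ and $l\le e\le K$. After dividing by $w(e,e';\tau^l)>0$ we get
\[
u(a)\,c_0(a+e+1)\,w(a+1,b;1)=u(b)\,c_0(a+e)\,w(a,b+1;1).
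\]
The two $w$'s are positive. Divide by the same identity for the reference solution. With $U=u/s$, a positive function on $\{0,\dots,K-1\}$, this gives
\[
U(a)\,c_0(a+e+1)=U(b)\,c_0(a+e).
\]
Take $l=0$. Since $e$ is free in $\{0,\dots,K\}$, the ratio $c_0(N+1)/c_0(N)$ is a positive constant $\rho$. Exchanging $a$ and $b$ gives $\rho^2=1$. So $c_0$ is constant, and we normalize it to $1$.

It follows that $U(a)=U(b)$ whenever $a+b\in\{K-1,K-2\}$. Hence $U(a)=U(K-2-a)=U(a+1)$, and $u=\alpha s$ for some $\alpha>0$.

{\em Step 3: the rate $d$.} Now take $k_0=0$ and $k_1=l\in\{0,1\}$, so that $a+b=K-l$. Put
\[
X=s(a)\,w(a+1,b;\tau),\qquad X'=s(b)\,w(a,b+1;\tau).
\]
These are positive, except that $X=0$ if $a=K$ and $X'=0$ if $b=K$. Relation \eqref{local} at bond $0$ reads
\begin{equation}\label{second}
\alpha\bigl[X\,c_1(a+e+1)-X'c_1(a+e)\bigr]=w(a,b;1)\bigl[\alpha s(a)+d(a)-\alpha s(b)-d(b)\bigr].
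\end{equation}
For the reference solution it becomes
\begin{equation}\label{secondref}
X-X'=(1-\tau)\,w(a,b;1)\,[s(a)-s(b)].
\end{equation}

Take $l=0$ and subtract \eqref{second} for $e=0$ from \eqref{second} for $e=1$. With $\Delta(N)=c_1(N+1)-c_1(N)$ we get $X\Delta(a+1)=X'\Delta(a)$ for $0\le a\le K-1$, where the right side is absent for $a=0$. Hence $c_1$ equals a constant $\bar c$ on $\{1,\dots,K+1\}$.

Now use \eqref{second} with $e=l$, together with \eqref{secondref}, and put $\gamma=\alpha(1-(1-\tau)\bar c)$. We obtain
\[
d(a)+\gamma s(a)=d(b)+\gamma s(b)\qquad\text{whenever }a+b\in\{K,K-1\}.
\]
As in Step 2, $d+\gamma s$ is constant. Its value at $0$ is $\gamma$. So $d=\gamma(1-s)$ and $\gamma=d(K)\ge0$.

{\em Step 4: the right boundary.} The map $h\mapsto(h_{L-x}-Kx)_x$ reverses the lattice and exchanges particles with holes. It preserves the bulk rates, exchanges the forms \eqref{left} and \eqref{right}, and changes $\kappa$ by a constant. So Steps 1--3 also apply to the right boundary.
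\end{proof}

\section{Invariant subspaces}\label{s:irr}

We now prove Theorem \ref{t:irr}. We identify $\cF_z$ with $\C^\Omega$ by restricting functions to $h_L=0$. Then $\cL_0,\dots,\cL_{L-1}$ are matrices independent of $z$, and we write $\cL_x^{(z)}$ when the dependence matters.

If $\gamma,\delta>0$, each slot generator is reversible for the measure
\[
(\alpha/\gamma)^{\bar h_0}\,(\beta/\delta)^{\bar h_M}\,\tau^{-\bar h_1-\dots-\bar h_{M-1}} .
\]
Given the site heights, the fillings have law $\bigotimes_i\nu_{K,\eta_i}$. So each $\cL_x$ is reversible for the image measure $\pi$ on $\cH$. This measure satisfies $\pi(h+1)=\pi(h)/\theta$. Regarding its restriction to $h_L=0$ as a diagonal matrix, we obtain
\begin{equation}\label{adj}
(\cL_x^{(z)})^T\,\pi=\pi\,\cL_x^{(\theta/z)}\qquad\text{for all }x .
\end{equation}

\subsection{Reduction to one site}

Let $\Pi$ be the operator that averages a function of $\eta$, for given $N=|\eta|$, under the image of $\nu_{M,N}$. The bulk generators are reversible for this measure, and together they are irreducible for fixed $N$. So $\Pi\cL_x=0$ for $0<x<L$, and $\Pi$ is a polynomial in $\cL_1+\dots+\cL_{L-1}$. In particular $\Pi W\subset W$ for every invariant subspace $W$.

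The empty and the full configuration are determined by their particle numbers. Therefore Lemma \ref{l:prop} with $B=\{0,\dots,L-1\}$ gives
\begin{equation}\label{reduce}
\Pi W=\{0\}\ \Longrightarrow\ W=\{0\},\qquad\qquad\Pi W=\Pi\cF_z\ \Longrightarrow\ W=\cF_z .
\end{equation}
The space $\Pi W$ consists of functions of $N\in\{0,\dots,M\}$. It is invariant under $A=(1-\tau^M)\Pi\cL_0\Pi$ and $B_z=(1-\tau^M)\Pi\cL_L^{(z)}\Pi$. The formulas for the first and the last slot, with $M$ in place of $K$, give
\begin{align*}
A\psi(N)&=\alpha(1-\tau^{M-N})[\psi(N+1)-\psi(N)]+\gamma(\tau^{M-N}-\tau^M)[\psi(N-1)-\psi(N)],\\
B_z\psi(N)&=\beta(1-\tau^N)[z\psi(N-1)-\psi(N)]+\delta(\tau^N-\tau^M)[z^{-1}\psi(N+1)-\psi(N)].
\end{align*}

\subsection{The one-site problem}

In the basis $v^m$, $0\le m\le M$, where $v=\tau^N$, the matrix $A$ is triangular. Its eigenvalues
\[
\lambda_m=-\alpha(1-\tau^m)-\gamma\tau^M(\tau^{-m}-1)
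\]
are distinct. So $\Pi W$ is spanned by the eigenvectors whose indices lie in some set $S\subset\{0,\dots,M\}$.

\begin{lemma}\label{l:S}
Let $z>0$ and $0\le m<M$.
\begin{itemize}
\item[a)] If $m\in S$ and $z\ne\tau^m$, then $m+1\in S$.
\item[b)] If $m+1\in S$ and $\theta/z\ne\tau^m$, then $m\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $B_zv^m=\varepsilon_m(z)\,v^{m+1}+\text{const}\cdot v^m$, where
\[
\varepsilon_m(z)=(1-z\tau^{-m})(\beta+\delta\tau^m/z).
\]
The $m$-th eigenvector of $A$ is a polynomial of degree $m$ in $v$. So its image under $B_z$ has a non-zero component along the $(m+1)$-th eigenvector.

b) We apply the same argument to the transposes. Assume first that $\gamma,\delta>0$. Let $\bar\pi(N)$ be the total $\pi$-mass of the height functions with $h_L=0$ and $h_0=N$. It equals $(\alpha/\gamma)^N$ times a positive number independent of the reservoir rates. By \eqref{adj},
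\[
A^T(\bar\pi\psi)=\bar\pi A\psi,\qquad B_z^T(\bar\pi\psi)=\bar\pi B_{\theta/z}\psi .
\]
Define a basis $Q_0,\dots,Q_M$ by
\[
Q_m(N)=\frac1{n_m}\,\bar\pi(N)\prod_{l=0}^{m-1}(\tau^N-\tau^{M-l}),
\]
where $n_m>0$ is chosen so that $Q_m(M-m)=1$. In this basis $A^T$ is triangular with diagonal entries $\lambda_m$. The vector $B_z^TQ_m$ lies in the span of $Q_0,\dots,Q_{m+1}$, and its coefficient along $Q_{m+1}$ is
\begin{equation}\label{coef}
\frac{n_{m+1}}{n_m}\,\varepsilon_m(\theta/z)=C_m\,\beta\,\Bigl(1-\frac{\theta}{z\tau^m}\Bigr)\Bigl(\frac\gamma\alpha+z\tau^{m+1-M}\Bigr).
\end{equation}
Here $C_m=(\alpha/\gamma)\,n_{m+1}/n_m$ is positive and independent of the reservoir rates.

The entry $Q_m(N)$ vanishes for $N>M-m$, and otherwise it is a constant times $(\gamma/\alpha)^{M-m-N}$. So the $Q_m$ extend continuously to $\gamma=0$, and they remain a basis there. By continuity, the above description of $A^T$ and $B_z^T$, with the right side of \eqref{coef}, holds for all $\gamma,\delta\ge0$.

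The annihilator of $\Pi W$ is invariant under both transposes. It is spanned by the eigenvectors of $A^T$ with indices outside $S$. If $\theta/z\ne\tau^m$, the coefficient \eqref{coef} is non-zero. As in a), $m\notin S$ then implies $m+1\notin S$.
\end{proof}

\subsection{Proof of Theorem \ref{t:irr}}

a) If $z\notin\Lambda$ and $\theta/z\notin\Lambda$, Lemma \ref{l:S} shows that $S$ is empty or equals $\{0,\dots,M\}$. By \eqref{reduce}, $W=\{0\}$ or $W=\cF_z$.

If $z=\tau^n\in\Lambda$, the invariant subspace $\cV_n$ is non-zero and has dimension at most $|\cX_n|<|\Omega|$. If $\theta/z=\tau^n\in\Lambda$, then $\gamma,\delta>0$. By \eqref{adj}, the annihilator of $\pi\cV_n$ is a proper non-zero invariant subspace of $\cF_z$.

\medskip
b) Let $z=1$ and $\theta\notin\Lambda$. By Lemma \ref{l:S}, $S$ is $\emptyset$, $\{0\}$ or $\{0,\dots,M\}$. In view of \eqref{reduce} we need only consider $S=\{0\}$. Then $\Pi W$ consists of the constants, and $W$ is the sum of the constants and $W_0=W\cap\ker\Pi$.

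There is a probability measure $\mu$ on $\Omega$ with $\mu\Pi=\mu$ and $\mu\cL_0=0$. For $\gamma=0$ it is the point mass at the full configuration. For $\gamma>0$ it is the normalized restriction of $\pi$ to $h_L=0$, which does not involve $\beta$ and $\delta$.

For $\varphi\in W_0$, the function $\Pi\cL_0\varphi$ is constant and has $\mu$-mean zero, so it vanishes. Also $\Pi\cL_x\varphi=0$ for $0<x<L$. Thus $W_0$ is invariant under $\cL_0,\dots,\cL_{L-1}$. Its elements vanish at the empty configuration, so $W_0=\{0\}$ by Lemma \ref{l:prop} a).

\medskip
c) An element of $\cF_z\otimes\cF_{z'}$ is a matrix $D$ on $\Omega\times\Omega$, and \eqref{local} reads
\begin{equation}\label{matrix}
\cL_x^{(z)}D=D\,(\cL_x^{(z')})^T\qquad\text{for all }x .
\end{equation}
The column space of a solution is invariant. By item a), a non-zero solution is therefore invertible. Any two square matrices have a non-trivial linear combination that is singular, so the solution space has dimension at most one.

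Suppose that there is an invertible solution. Since $\Pi$ is a polynomial in the bulk generators, \eqref{matrix} implies $\mathrm{tr}(AB_z)=\mathrm{tr}(AB_{z'})$. The explicit formulas give
\[
\mathrm{tr}(AB_z)=\text{const}+\alpha\beta\,\Bigl(z+\frac\theta z\Bigr)\sum_{N=0}^{M-1}(1-\tau^{M-N})(1-\tau^{N+1}).
\]
Hence $z'=z$ or $zz'=\theta$.

If $zz'=\theta$, then $D=\pi^{-1}$ is a solution by \eqref{adj}. It remains to treat $z'=z$. For all large $z$ the series
\[
\sum_{m\in\Z}z^{-m}\,\Dop(h+m,g)
\]
converges and defines a non-zero solution in $\cF_z\otimes\cF_z$. For $z'=z$, \eqref{matrix} is a linear system whose coefficients are Laurent polynomials in $z$. Its minors of order $|\Omega|^2$ vanish for all large $z$, hence identically. So it has a non-zero solution for every $z\ne0$. \qed

\end{document}
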